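\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\bs}{bs}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Quantitative PL bordism over arbitrary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Manin and Weinberger proved that a $k$-manifold of bounded geometry with $V$ simplices which is null-bordant over a finite complex has a filling with $O(V^{1+\varepsilon})$ simplices. We remove the finiteness of the target. Over any complex of bounded geometry, we determine the size of the smallest filling up to a constant factor and an additive error $O(V\log^{k+1}V)$. Over an arbitrary complex, we determine it up to a polylogarithmic factor. The results apply to PL manifolds, to pseudomanifolds, and to every class of singularities with finitely generated bordism groups. For finite targets and all classes of singularities, the bound improves to $O(V\log^kV)$.
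\end{abstract}
\maketitle

\section{Introduction}

A closed manifold $X$ is mapped to a space $Y$, and the map is known to extend over some compact manifold bounded by $X$. How small can such a \emph{filling} be?

When $Y$ is a point, Gromov \cite{GrPC,GrQHT} suggested that a manifold of bounded geometry and volume $V$ should have a filling of bounded geometry and volume $O(V)$. The bound $O(V^{1+\varepsilon})$ was proved for smooth manifolds in \cite{CDMW}. Manin and Weinberger \cite{MW} proved it for PL manifolds with prescribed singularities, mapped to a finite complex $Y$. Their constant depends on $Y$ in an uncontrolled way, and they single out targets which are not of finite type as lying beyond their results \cite[\S2.4]{MW}.

Here we allow $Y$ to be infinite, and find how the size of the smallest filling depends on it. Say that a simplicial complex has \emph{type $L$} if each vertex lies in at most $L$ simplices. The simplest case of our result reads as follows.

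\begin{thm}\label{thm:prelim}
Let $X$ be a closed PL $k$-manifold of type $L$ with $V\ge2$ top-dimensional simplices, and let $f$ be a simplicial map from $X$ to a possibly infinite complex $Y$ of type $D$. Suppose that $f$ is null-bordant in the unoriented sense, and let $A$ be the least number of simplices in a subcomplex of $Y$ in which this is so. Then every filling has at least $A$ simplices, and there is a filling of type $L'(k,L)$ with at most
\[C(k,L,D)\,(A+V\log^{k+1}V)\]
simplices.
\end{thm}

\subsection{Discussion}
The proofs in \cite{CDMW,MW} go through a Lipschitz nullhomotopy in a finite Thom complex built from $Y$. Compactness of that complex supplies the constants, and so they change whenever $Y$ does. We use compactness only for the fibers over individual simplices of the target. The global geometry of $Y$ then enters only through chains.

In an oriented theory, a small subcomplex may have to be covered many times by any filling. To measure this, we use local formulas for characteristic classes. Fix a category $\cM$ of PL manifolds with prescribed singularities, oriented or unoriented (see \S\ref{S:local}), and write $\Omega_j$ for its bordism groups. We will construct finitely generated subgroups $\Gamma_j(L)\subset\Omega_j\otimes\QQ$ and, for each $n$-dimensional $\cM$-manifold $W$ of type $L$, \emph{characteristic chains}
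\[c_j(W)\in C_{n-j}(W;\Gamma_j(L)),\qquad \partial c_j(W)=c_j(\partial W).\]
The coefficient of a simplex depends only on its link. In an oriented theory $c_0$ is the fundamental chain, and for PL manifolds the other $c_j$ are rationally dual to polynomials in the Pontryagin classes. In an unoriented theory all of them vanish.

Write $|Z|$ for the number of simplices of a complex and $\|b\|$ for the mass of a chain. The \emph{homological size} of a simplicial map $F:W\to Y$, where $W$ has type $L_0$, is
\[h(F)=\min\Bigl(|Z|+\sum_j\|b_j\|\Bigr).\]
The minimum is taken over finite subcomplexes $Z\subset Y$ containing $F(W)$, and chains $b_j$ which differ from $F_*c_j(W)$ by boundaries in $C_*(Z;\Gamma_j(L_0))$. Plainly
\begin{equation}\label{eq:lower}
h(F)\le C(\cM,n,L_0)\,|W|.
\end{equation}
Our main result is a converse. We say that $\cM$ has \emph{finite type} if every $\Omega_j$ is finitely generated. Two fillings are \emph{equivalent} if they are bordant over $Y$ relative to their common boundary.

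\begin{thmA}
Let $\cM$ have finite type. For all $k$ and $L$ there is an $L'=L'(\cM,k,L)$ with the following property. Let $X$ be a closed $k$-dimensional $\cM$-manifold of type $L$ with $V$ top-dimensional simplices. Let $Y$ be any simplicial complex, and let $f:X\to Y$ be a simplicial map with at most $\mu\ge1$ vertices over each vertex. Then every filling $F:W\to Y$ of $f$ is equivalent to a filling $W'\to Y$ of type $L'$. If $W$ has type $L_0\ge L$, we can also arrange the following.
\begin{enumerate}[(a)]
\item If $Y$ has type $D$, then
\[|W'|\le C(\cM,k,L_0,D)\,\bigl(h(F)+V\log^{k+1}(2\mu)\bigr).\]
\item With no hypothesis on $Y$, $|W'|\le C(\cM,k,L_0)\,S\log^{k+2}S$, where $S=h(F)+V+2$.
\end{enumerate}
\end{thmA}

Take $L_0=L'$ and compare with \eqref{eq:lower}. Over a target of bounded geometry, the least size and the least homological size of a filling of type $L'$ agree up to a constant factor, once the latter exceeds $V\log^{k+1}(2\mu)$. This is true within each equivalence class. If $\mu$ is bounded, or $X$ is empty, no logarithm remains.

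If a fixed multiple of $X$ may be filled instead, we need neither finite type nor a filling to start from.

\begin{thm}\label{thm:mult}
For all $\cM$, $k$ and $L$ there are $N\ge1$ and $L'$ with the following property. Let $f:X\to Y$ be as above. Suppose that $f_*c_j(X)=\partial b_j$ in $C_*(Y;\Gamma_j(L))$ for $0\le j\le k$, and put $m=\sum_j\|b_j\|$. Then $N$ copies of $f$ have a filling $W$ of type $L'$ with
\[|W|\le C(\cM,k,L,D)\,\bigl(m+V\log^{k+1}(2\mu)\bigr)\]
if $Y$ has type $D$. In general, $|W|\le C(\cM,k,L)\,S\log^{k+2}S$, where $S=m+V+2$.
\end{thm}

Uniformity in the target is useful even when $Y$ is a point, since we may replace $Y$ by a larger complex of the same homotopy type in which $X$ is spread thinly.

\begin{thm}\label{thm:finite}
Let $\cM$ be arbitrary, $Y$ finite and $k\ge1$. Every null-bordant $f:X\to Y$ as above has a filling of type $L'$ with at most $CV\log^kV$ simplices. Here $C$ and $L'$ depend on $\cM$, $k$, $L$ and $Y$. If $\cM$ has finite type, then $L'$ is independent of $Y$.
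\end{thm}

We do not prove Gromov's linear bound, and we keep the assumption that $X$ has bounded geometry. For a recent account of the linear problem see \cite{Lim}. That paper and \cite{CL} construct linear bordisms to a trivial end after enlarging a target group, whereas here the target is prescribed.

\subsection{Overview of proof}
The argument is a quantitative form of the Atiyah--Hirzebruch spectral sequence.
\begin{enumerate}
\item Replace the target by a complex $K$ of bounded geometry which contains $X$. All logarithms arise here.
\item Push $X$ into lower and lower skeleta of $K$ by bordisms. Each step uses a chain filling an obstruction cycle.
\item The local formulas identify this chain with a characteristic chain, up to a controlled error. Thus isoperimetric losses do not compound from one step to the next.
\item Spread the chain along a binary tree, at a cost linear in its mass, until its coefficients are bounded. The bordism can then be assembled from a finite list of pieces.
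\end{enumerate}

Step (1) uses versions, with control on chains, of Berdnikov's parsimonious cones \cite{Ber}; see also \cite[Theorem 3.9]{HLL}. Cha and Lim \cite{CL} also construct quantitative bordisms one skeleton at a time. Local formulas for PL manifolds are due to Levitt and Rourke \cite{LR}, and our construction of them uses Gaifullin's device of conjugating one gluing involution by another \cite{Gai}. We prove all the versions we need.

\subsection{Notation}
Complexes are simplicial unless stated otherwise. We write $K^{(p)}$ for the $p$-skeleton, $\bs K$ for the barycentric subdivision, and $\TT$ for the rooted tree of finite binary words. Logarithms are to base $2$. Products and mapping cylinders are triangulated by ordering vertices.

A filling of $f:X\to Y$ is a triangulated $\cM$-manifold whose boundary is $X$, with its given triangulation, together with a simplicial extension of $f$. An \emph{enlargement} of $K$ is a complex containing $K$ with a simplicial retraction onto $K$ which is a homotopy equivalence.

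Each finitely generated coefficient group carries a fixed word norm, and the mass of a chain is the sum of the norms of its coefficients. Two chains, not necessarily cycles, are \emph{homologous} if their difference is a boundary. In each proof, ``bounded'' quantities and constants $C$ depend only on the parameters allowed in the statement.

\section{Examples and corollaries}

\subsection{PL manifolds}
The PL bordism groups are finitely generated. In the unoriented theory, $h(F)$ is the size of the image of $F$. Theorem \ref{thm:prelim} follows by applying the Main Theorem twice over the smallest subcomplex, first to get a filling of type $L'$ and then to bound its size.

Taking $X$ empty gives a linear solution of Steenrod's problem modulo $2$.

\begin{cor}
In a complex of type $D$, the class of a mod $2$ cycle with $m$ simplices of dimension $n\ge1$ is represented by a simplicial map from a closed PL manifold of type $L'(n)$ with at most $C(n,D)\,m$ simplices.
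\end{cor}
\begin{proof}
By Thom's theorem \cite{Thom}, some closed manifold represents the cycle in its own support. Apply the Main Theorem there.
\end{proof}

We can also find exact isoperimetric exponents. Give $\RR^n$ a periodic triangulation refining the unit cubes.

\begin{cor}
Let $k=4i+p$, where $p\in\{1,2,3\}$, and let $n>p$. For every simplicial map to $\RR^n$ from a closed oriented PL $k$-manifold of type $L$ with $V$ top-dimensional simplices, a fixed multiple has a filling of bounded geometry with $O(V^{1+1/p})$ simplices. For large $L$, this order of growth is optimal.
\end{cor}
\begin{proof}
Since $\Omega_j\otimes\QQ=0$ unless $4$ divides $j$, the characteristic cycles have dimensions $q\ge p$. They have mass $O(V)$, so they bound chains of mass $O(V^{1+1/q})$ by the Euclidean isoperimetric inequality \cite{FF}. Now use Theorem \ref{thm:mult}.

Conversely, project $X=\partial[0,R]^{p+1}\times\mathbb{CP}^{2i}$ to its first factor. Then $V=O(R^p)$, and by Lemma \ref{lem:fiber} the cycle $f_*c_{4i}(X)$ is $\partial[0,R]^{p+1}$ with coefficient $[\mathbb{CP}^{2i}]$. A chain filling a nonzero multiple of it has mass at least $cR^{p+1}$. This applies to the characteristic chain of any filling of bounded geometry.
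\end{proof}

\subsection{General pseudomanifolds}
Here bordism is ordinary homology, and the homological size is the usual filling volume up to constants and a term $O(V)$.

\begin{cor}
Let $X$ be an oriented pseudomanifold, let $f:X\to Y$ be as in the Main Theorem with $Y$ of type $D$, and suppose $f_*[X]=\partial b$. Then $f$ has a filling of type $L'(k,L)$ with at most $C(k,L,D)(\|b\|+V\log^{k+1}(2\mu))$ simplices.
\end{cor}
\begin{proof}
Let $Z$ be the union of $f(X)$ and the support of $b$. Some filling over $Z$ has fundamental chain homologous to $b$, and we may take it to have type $L'$. Since $\Omega_j=0$ for $j>0$, its homological size is $O(\|b\|+V)$.
\end{proof}

\subsection{Other classes}
Theorems \ref{thm:mult} and \ref{thm:finite} hold for Witt spaces, although their bordism groups are infinitely generated. In Theorem \ref{thm:mult} the target may be any simplicial model of the classifying space of any discrete group. This is the setting of the secondary invariants discussed in \cite[\S2.4]{MW}.

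\begin{rmk}
Divisibility in the bordism groups obstructs a bound on $L'$ which is independent of the target. Suppose that a class $[M]\in\Omega_{k-1}$ of infinite order is divisible by arbitrarily large integers $n$. Let $Y_n$ be a circle with a disk attached by degree $n$. For such $n$, the projection $S^1\times M\to Y_n$ is null-bordant. But a filling of type $L'$ forces $[M]$ to vanish in $H_1(Y_n;\Gamma)=\Gamma/n\Gamma$, where $\Gamma=\Gamma_{k-1}(L')$, and this fails for large $n$.
\end{rmk}

\section{Local formulas}\label{S:local}

\subsection{Classes of singularities}
We use the axioms of \cite[\S4.1]{MW}, including the regularity axiom; see also \cite{BRS}. Thus $\cM$ is given by a class of admissible links, closed under PL homeomorphism, suspension and passage to links. No cone on an admissible link is admissible, and the only admissible $0$-dimensional link is $S^0$.

In particular, $\cM$-manifolds are pseudomanifolds. They can be glued along boundaries and multiplied by simplices, and every admissible link is null-bordant, since it bounds its cone.

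\subsection{Characteristic chains}
In an unoriented theory $\Omega_j\otimes\QQ=0$, and we set $c_j=0$. Suppose now that the theory is oriented. A \emph{product complex} is a finite polytopal complex whose cells are products of simplices. Its vertex links are simplicial complexes.

\begin{lem}\label{lem:pair}
Let $M$ be a closed $\cM$-manifold of dimension $j\ge1$ which is a product complex. Suppose its vertices can be paired so that paired vertices have links related by an orientation-reversing isomorphism. Then a positive multiple of $M$ is null-bordant.
\end{lem}
\begin{proof}
Coloring the vertices of $\bs M$ by dimension gives a map $\pi:M\to\Delta^j$. Let $t_i$ be the barycentric coordinates of $\Delta^j$. Let $s_\omega$, for nonempty $\omega\subset\{0,\dots,j\}$, be those of $\bs\Delta^j$. Regard these as functions on $M$, and set
\[O_\omega=\{t_i>0\text{ for all }i\in\omega\},\qquad M_\omega=\{s_\omega=\max\nolimits_\gamma s_\gamma\}\subset O_\omega.\]
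The $M_\omega$ cover $M$, and two of them meet only if their indices are nested.

Let $\Lambda_\omega$ be the set of orientation-reversing involutions $\lambda$ of $O_\omega$ with $\pi\lambda=\pi$. It is finite, since $\lambda$ is determined by how it permutes open simplices. It is also nonempty. For $\omega=\{0\}$, use the pairing. For $\omega=\{i\}$ with $i\ge1$, reflect each $i$-cell by transposing two vertices in one factor; this reflects the star of its barycenter. For larger $\omega$, restrict one of these involutions.

Let $\tilde M=M\times\prod_\omega(\Lambda_\omega\times\ZZ/2)$, with each copy oriented like $M$. Over $O_\omega$, define an involution $g_\omega$ of $\tilde M$ as follows. It replaces $x\in M$ by $\lambda_\omega x$, replaces $\lambda_\delta$ by $\lambda_\omega\lambda_\delta\lambda_\omega$ for each $\delta\supsetneq\omega$, and switches the $\ZZ/2$ coordinate indexed by $\omega$.

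If $\omega\subsetneq\gamma$, then $g_\omega$ and $g_\gamma$ commute over $O_\gamma$. Indeed, either composite sends $x$ to $\lambda_\omega\lambda_\gamma x$. It conjugates $\lambda_\delta$ by $\lambda_\omega\lambda_\gamma$ if $\delta\supsetneq\gamma$, and by $\lambda_\omega$ for the remaining $\delta\supsetneq\omega$.

In $\tilde M\times[0,1]$, identify $(z,1)$ with $(g_\omega z,1)$ whenever $z$ lies over $M_\omega$. Suppose $z$ lies over exactly $m$ of these sets. Varying the $m$ largest coordinates $s_\omega$ while fixing their sum exhibits a neighborhood of $z$ as $E\times\RR^{m-1}$, for some polyhedron $E$. So a neighborhood of $(z,1)$ is $E\times[0,\infty)^m$, and the $m$ gluing regions are its coordinate faces.

The corresponding involutions generate a free action of $(\ZZ/2)^m$ near the orbit of $z$. The $2^m$ neighborhoods therefore glue to $E\times\RR^m$, which is locally homeomorphic to $M\times\RR$. Hence the quotient is an oriented $\cM$-manifold with boundary $\tilde M$.
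\end{proof}

\begin{prop}\label{prop:phi}
There is a function $\phi_j$ from isomorphism classes of oriented admissible $(j-1)$-dimensional links to $\Omega_j\otimes\QQ$ which changes sign with the orientation and satisfies
\[\sum_v\phi_j(\lk v)=[M]\]
for every closed $j$-dimensional $\cM$-manifold $M$ which is a product complex.
\end{prop}
\begin{proof}
For $j=0$ the link is empty, and $\phi_0$ is its sign. Otherwise, take the rational vector space spanned by oriented links, with reversal of orientation acting as $-1$. The sums $\sum_v\lk v$ form a subgroup of it. If this sum vanishes for $M$, then Lemma \ref{lem:pair} applies to $M\sqcup M$. So $\sum_v\lk v\mapsto[M]$ is a well-defined homomorphism to $\Omega_j\otimes\QQ$. Extend it linearly.
\end{proof}

Let $\Gamma_j(L)$ be generated by the values of $\phi_j$ on links with at most $2L$ simplices. For a triangulated $\cM$-manifold $W$, define
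\[c_j(W)=\sum_{\rho\subset W,\ \operatorname{codim}\rho=j}\phi_j(\lk\rho)\,\rho.\]
Here links are taken in $W\cup\operatorname{cone}(\partial W)$, and $\rho*\lk\rho$ is oriented like $W$.

If $\eta\subset W$ has codimension $j+1$, then $\lk\eta$ is null-bordant, so the values of $\phi_j$ at its vertices sum to zero. The cone point is one of these vertices exactly when $\eta\subset\partial W$, and it contributes the value of $\phi_j$ on the link of $\eta$ in $\partial W$. This gives $\partial c_j(W)=c_j(\partial W)$.

\subsection{Fibers}
Return to a theory of either kind. Let $G:W^n\to K$ be simplicial, with $G(W)\subset K^{(q)}$ and $G(\partial W)\subset K^{(q-1)}$. The fiber over the barycenter $\hat\tau$ of a $q$-simplex is a closed $\cM$-manifold. Put
\[o_q(W)=\sum_\tau[G^{-1}(\hat\tau)]\,\tau\in C_q(K;\Omega_{n-q}).\]
This is the class of $G$ in $\Omega_n(K^{(q)},K^{(q-1)})$, and so $\partial o_q(W)=o_{q-1}(\partial W)$.

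\begin{lem}\label{lem:fiber}
The image of $o_q(W)$ in $C_q(K;\Omega_{n-q}\otimes\QQ)$ is $G_*c_{n-q}(W)$.
\end{lem}
\begin{proof}
The fiber over $\hat\tau$ is a product complex. Its vertices correspond to the simplices $\rho$ mapped isomorphically onto $\tau$, and their links are the $\lk\rho$. Apply Proposition \ref{prop:phi}.
\end{proof}

\section{Efficient models for the target}

\subsection{Bounding the geometry}
For a simplex $\sigma$ of a finite complex, let $\deg\sigma$ be the number of simplices which meet it, and put $w(\sigma)=(\log(2\deg\sigma))^{\dim\sigma}$.

\begin{lem}\label{lem:degree}
Let $Z$ be a finite complex of dimension at most $d$, and let $X$ be a subcomplex on which $\deg\le B$. There are a complex $K\supset X$ of type $B'(d,B)$, a simplicial homotopy equivalence $r:K\to Z$, and a chain map $s:C_*(Z)\to C_*(K)$ with the following properties. Both $r$ and $s$ are the identity on $X$, and, with $C=C(d,B)$,
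\[r_*s=\mathrm{id},\qquad\|s\sigma\|\le Cw(\sigma),\qquad|K|\le C\sum_\sigma w(\sigma).\]
\end{lem}
\begin{proof}
Color the vertices of $\bs Z$ by dimension. Within distance $2$ of a vertex $v=\hat\sigma$ there are at most $C\deg\sigma$ vertices. We can therefore assign integers $1\le n_v\le C\deg\sigma$ greedily, so that vertices within distance $2$ of each other get different ones. Write $n_v$ in binary, double each digit and append $01$. This gives a word $x_v$ of length $\ell_v\le C\log(2\deg\sigma)$. Of two distinct vertices within distance $2$, neither word is a prefix of the other.

For a simplex $\rho$ of $\bs Z$, let
\[S_\rho=\Bigl\{t\in\prod_{v\in\rho}[0,\ell_v]:t_v=\ell_v\text{ for some }v\Bigr\},\]
divided into unit cubes. Extension by zero glues these balls into a cube complex $S$, which we identify with a subdivision of $\bs Z$. It has at most $Cw(\sigma)$ cubes in each $\sigma$.

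Call $v$ \emph{complete} at $t$ if $t_v=\ell_v$. Each $t$ determines a point of $\TT^{d+1}$: in the coordinate given by the color of $v$, go a distance $t_v$ from the root towards $x_v$. Let $\hat Z$ be obtained from $S$ by identifying points which have the same complete vertices and the same image in $\TT^{d+1}$.

By the prefix condition, one complete vertex together with the image in $\TT^{d+1}$ determines all the others. So the identifications pass to faces of cubes, and the subcomplex $A_v\subset\hat Z$ on which $v$ is complete embeds in $\TT^{d+1}$. The $A_v$ cover $\hat Z$, and each point lies in at most $d+1$ of them. Thus $\bs\hat Z$ has bounded type.

An intersection of sets $A_v$ is nonempty exactly when the vertices span a simplex. It is then contractible, by sliding the other coordinates to the root. The same holds for the preimages in $S$, so the quotient map $q:S\to\hat Z$ is a homotopy equivalence.

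Send the barycenter of each cube to one of its complete vertices, and follow this by a simplicial approximation $\bs Z\to Z$ to the identity. This defines a simplicial map $r:\bs\hat Z\to Z$ with $rq(\sigma)\subset\sigma$ for all $\sigma$. Hence $r$ is a homotopy inverse of $q$, and the chain map $s_0$ induced by subdivision and $q$ satisfies $r_*s_0=\mathrm{id}$.

On $X$, the subdivision is bounded and $q$ is boundedly many-to-one. Form $K$ by attaching to $\bs\hat Z$ the mapping cylinder of $q|_X$, and then a copy of $X\times[0,1]$ joining the subdivision to the original triangulation. Extend $r$ so that the cylinder over $\sigma$ goes into $\sigma$.

Let $P$ be the prism operator of this cylinder, so that $\partial P+P\partial=\mathrm{id}-s_0$ on $C_*(X)$, and extend it by zero to the other simplices of $Z$. It has bounded norm, and $r_*P=0$ for dimensional reasons. Take $s=s_0+\partial P+P\partial$.
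\end{proof}

\begin{prop}\label{prop:host}
Let $f:X\to Z$ be as in the Main Theorem, with $Z$ finite of dimension at most $k+2$. There are a complex $K\supset X$ of type $B(k,L)$ and a simplicial homotopy equivalence $r:K\to Z$ extending $f$ with the following property. If $z$ is a cycle in $X$ and $f_*z=\partial b$, then there is a chain $\tilde b$ in $K$ with $\partial\tilde b=z$ and $r_*\tilde b=b$. If $Z$ has type $D$, then
\[|K|\le C\bigl(|Z|+V\log^{k+1}(2\mu)\bigr),\qquad\|\tilde b\|\le C\bigl(\|b\|+\|z\|\log^{k+1}(2\mu)\bigr),\]
with $C=C(k,L,D)$. In general, with $\lambda=C(k,L)\log^{k+2}(|Z|+V+2)$,
\[|K|\le\lambda(|Z|+V),\qquad\|\tilde b\|\le\lambda(\|b\|+\|z\|).\]
\end{prop}
\begin{proof}
Glue in succession $X\times[0,1]$, the mapping cylinder of $X\to f(X)$, the cylinder $f(X)\times[0,1]$, and $Z$. The first collar keeps $\deg$ bounded on $X$. If $Z$ has type $D$, the last collar keeps it bounded on $Z$. In that case the other $O(V)$ simplices have dimension at most $k+1$ and $\deg\le C\mu$.

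Apply Lemma \ref{lem:degree}, and compose $r$ with the retraction to $Z$. Let $\tilde b$ be the image under $s$ of the sum of $b$ and the prism over $z$.
\end{proof}

\subsection{Bounding the coefficients}

\begin{lem}\label{lem:spread}
Let $K$ be a finite complex of type $B$, and let $a$ be an integral chain whose boundary has coefficients of absolute value at most $B$. Then $K$ has an enlargement $K'$ of bounded type, with $|K'|\le C(B)(|K|+\|a\|)$, in which $a$ is homologous to a chain with coefficients bounded by $C(B)$.
\end{lem}
\begin{proof}
Let $a_i$ be obtained from $2^{-i}a$ by rounding each coefficient towards zero. The chains $a_i-2a_{i+1}$ and $\partial a_i$ have bounded coefficients, and the supports $K_i$ of the $a_i$ are decreasing subcomplexes. For a vertex $u$ of $\TT$ other than the root $*$, let $e_u$ be the edge leading to $u$ from its parent. Put
\[K'=(*\times K)\cup\bigcup_{u\ne*}e_u\times K_{|u|}\subset\TT\times K.\]
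This is an enlargement of $K$ of bounded type. A simplex with coefficient $n$ in $a$ occurs in $a_i$ only if $2^i\le|n|$, so it accounts for at most $2|n|$ edges $e_u$. This bounds $|K'|$. Finally,
\[*\times a+\partial\sum_{u\ne*}e_u\times a_{|u|}=\sum_uu\times(a_{|u|}-2a_{|u|+1})-\sum_{u\ne*}e_u\times\partial a_{|u|}.\qedhere\]
\end{proof}

If $\theta:A\to A'$ is a homomorphism of finitely generated abelian groups with finite kernel, then there are $\pi:A'\to A$ and $N\ge1$ with
\begin{equation}\label{eq:split}
\pi\theta=N\cdot\mathrm{id}_A.
\end{equation}

\begin{lem}\label{lem:divide}
Let $\theta$ be as above, and let $a$ be a $q$-chain in a finite complex $K$ with coefficients in $A$. If $\theta a$ is homologous to $b$, then $a$ is homologous to a chain of mass at most $C(\theta,q)(\|b\|+|K|)$.
\end{lem}
\begin{proof}
We have $Na+\partial e=\pi b$ for some $e$. Write $e=Ne_1+e_0$, where $e_0$ has bounded coefficients. Then $N(a+\partial e_1)=\pi b-\partial e_0$. This bounds the mass of the free part of $a+\partial e_1$, and its torsion part has bounded coefficients.
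\end{proof}

\subsection{A smaller cone}
The next statement is needed only for Theorem \ref{thm:finite}.

\begin{prop}\label{prop:cone}
Let $X$ be a complex of type $L$ with $n\ge2$ simplices, properly colored by $\{0,\dots,k\}$, where $k\ge1$. Orient its simplices by the order of the colors. Let $z_1,\dots,z_m$ be integral chains with coefficients bounded by $B$, and suppose that in those of dimension $k$ the coefficients sum to zero. Then there are a contractible complex $K\supset X$ of bounded type, and a chain homotopy $\kappa$ from the inclusion of $X$ to a constant map, such that
\[|K|+\sum_i\|\kappa z_i\|\le C(k,L,B,m)\,n\log^kn.\]
\end{prop}
\begin{proof}
Let $T=\lceil\log n\rceil$, and let $R\in[2T,4T)$ be a power of $2$. View the cone on $X$ as the union of the boxes $[0,R]^\sigma$, with base where some coordinate equals $R$. The \emph{depth} of a point is the sum of its coordinates.

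Subdivide each box dyadically, splitting a cube of side $s>1$ whenever its lowest corner has depth less than $T+(k+1)s$. This rule is compatible with passing to faces of $\sigma$. On a final cube of side $s$, the depth is less than $T+4(k+1)s$; if $s>1$, it is also at least $T+(k+1)s$. Hence touching cubes have comparable sides, and the base is subdivided boundedly.

Let $Q$ be the union of the cubes whose lowest corner has depth less than $T$. These are unit cubes. Outside $Q$, each box has $O((R/s)^k)$ cubes of side $s$, which makes $O(nT^k)$ cubes in all.

Let $H\subset\TT^{k+1}$ be the union of the cubes whose lowest corner has total word length less than $T$. It is contractible and has $O(nT^k)$ cubes. Give the vertices of $X$ independent uniformly random infinite binary words. As in Lemma \ref{lem:degree}, these define a depth-preserving cubical map $Q\to H$. Glue the cone to $H$ along this map. Since $Q$ is contractible, so is the result. Subdivide it barycentrically, and add a collar to the base so that $X$ is a subcomplex. Call this complex $Z$. The boxes, together with the collar, give a chain homotopy $\kappa_0$ from the inclusion of $X$ to the cone point.

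For a vertex $u$ of $H$, let $\nu(u)$ be the number of vertices of $Q$ mapped to it. Away from the origin, this counts the simplices with the appropriate colors whose words begin with the coordinates of $u$. Each such event has probability $2^{-|u|}$, and events for disjoint simplices are independent. So $\mathbb E\,\nu(u)^2\le C$ when $|u|\ge T-k-1$, and
\[\Sigma=\sum_{|u|\ge T-k-1}(1+\nu(u))^2\]
has expectation $O(nT^k)$.

A cell lies in boundedly many others, unless it is a cell of $H$ at depth at least $T$. In that case it lies in at most $C(1+\nu(u))$ others, for any of its vertices $u$. Since $w\le C\deg$, we obtain
\[\sum_{\sigma\in Z}w(\sigma)\le C(nT^k+\Sigma).\]

Apply Lemma \ref{lem:degree} to $Z$, and put $\kappa=s\kappa_0$. Outside $H$, the chain $\kappa_0z_i$ has bounded coefficients. Let $y_i$ be its part in $H$. The coefficient of $y_i$ on the cube with highest corner $u$ is at most $B\nu(u)$ in absolute value, and $w$ is bounded on cubes which do not reach depth $T$. Hence
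\[\|\kappa z_i\|\le C(nT^k+\Sigma+\|y_i\|).\]

If $\dim z_i<k$, then $\|y_i\|\le CnT^k$ by counting cubes. If $\dim z_i=k$, the coefficient at $u$ has mean zero, by the hypothesis on $z_i$, and variance at most $Cn2^{-|u|}$. Therefore
\[\mathbb E\|y_i\|\le C\sum_{t\le T+k}2^t(t+1)^k\sqrt{n2^{-t}}\le CnT^k.\]
Some choice of words makes $\Sigma+\sum_i\|y_i\|$ no larger than its expectation.
\end{proof}

\section{Descending through the skeleta}

Call a simplicial map \emph{$B$-bounded} if its source and target have type $B$ and it has at most $B$ vertices over each vertex. The source is then at most a constant times as large as the target.

\begin{lem}\label{lem:descent}
Fix $B$, an integer $-1\le p\le k$, and a finitely generated subgroup $A\subset\Omega_{k-p}$. There are $B'$ and $C$ with the following property. Let $X$ be a closed $k$-dimensional $\cM$-manifold, and let $g:X\to K$ be a $B$-bounded map to a finite complex, with image in $K^{(p)}$. Suppose that $o_p(X)=\partial a$, where $a\in C_{p+1}(K;A)$.

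Then $K$ has an enlargement $K'$ with $|K'|\le C(|K|+\|a\|)$, and there is a $B'$-bounded bordism $U\to K'$ from $g$ to a map into $K'^{(p-1)}$. Moreover, $U$ maps into $K'^{(p+1)}$, and $o_{p+1}(U)$ is homologous to $a$.
\end{lem}
\begin{proof}
The fibers of $g$ have bounded size, so $\partial a$ has bounded coefficients. Apply Lemma \ref{lem:spread} to each free coordinate of $a$ in turn. We may then assume that $a$ itself has bounded coefficients, and take $K'=K$.

Represent the coefficient of each $\tau$ in $a$ by a manifold $M_\tau$ from a fixed finite list. Then
\[U_0=X\times[0,1]\ \sqcup\ \coprod_\tau\tau\times M_\tau\]
is a bordism from $X$ to $X_1=X\sqcup-\coprod_\tau\partial\tau\times M_\tau$. If $p=-1$, we are done. Otherwise, the fiber $F_\sigma$ of $X_1$ over each $p$-simplex is null-bordant and has bounded size. Only finitely many cell complexes occur as fibers. For each one, fix a null-bordism $E_\sigma$, with a regular PL cell structure extending that of the fiber.

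Divide each $p$-simplex $\sigma$ into a concentric smaller copy $\sigma_0$ and one frustum over each proper face. (If $p=0$, let $\sigma_0=\sigma$.) Subdivide $X_1$ by the preimages of these cells. As a cell complex, the preimage of $\sigma_0$ is isomorphic to $\sigma_0\times F_\sigma$. Attach $\sigma_0\times E_\sigma$ to $U_0$ along it, and call the result $U$.

Assign a simplex of $K$ to each cell of $U$. The cells of $U_0$ outside $X_1$ get their images. A cell of $X_1$ or of $\sigma_0\times E_\sigma$ lies over a cell of the subdivided skeleton. If that cell is a face of $\sigma_0$, assign the corresponding face of $\sigma$. If it is a simplex $\eta$ of dimension less than $p$, or a frustum over $\eta$, assign $\eta$. This assignment preserves inclusions and is boundedly many-to-one. On the outgoing boundary of $U$, it takes values in $K^{(p-1)}$.

Triangulate $U$ by coning off all cells outside the incoming boundary $X$, in order of dimension. Map each vertex outside $X$ to a vertex of the simplex assigned to its cell. This gives a bounded simplicial map extending $g$. On $\tau\times M_\tau$ it is homotopic to the projection as a map to $(\tau,\partial\tau)$, and the rest of $U$ goes into $K^{(p)}$. Thus $o_{p+1}(U)=a$.
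\end{proof}

Performed in the interior and without bounds, the same surgery gives a standard fact: if $o_q(W)$ is defined and is a boundary, then $W$ is equivalent to a filling with image in the $(q-1)$-skeleton.

\subsection{Following a given filling}\label{S:scheme}
Suppose that $\cM$ has finite type, that $X\subset K$ with $K$ finite and of bounded type, and that $W\to K$ is a filling. For $p=k,k-1,\dots,-2$ we construct:
\begin{itemize}
\item an enlargement $K_p$ of $K$;
\item a bounded bordism $U_p\to K_p$ from $X$ to a manifold $X_p\to K_p^{(p)}$;
\item a filling $W_p\to K_p^{(p+1)}$ of $X_p$ such that $U_p\cup W_p$ is equivalent to $W$.
\end{itemize}

Start with $K_k=K$, $U_k=X\times[0,1]$ and $W_k=W$. Given stage $p$, choose any chain $a$ homologous to $o_{p+1}(W_p)$, and apply Lemma \ref{lem:descent} with $A=\Omega_{k-p}$. This gives $K_{p-1}$ and a bordism $U$, and we put $U_{p-1}=U_p\cup U$. The chain $o_{p+1}(-U\cup W_p)$ is a boundary, so $-U\cup W_p$ is equivalent to a filling $W_{p-1}$ in the $p$-skeleton.

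At the end $X_{-2}$ and $W_{-2}$ are empty, and $U_{-2}$ is a filling equivalent to $W$. \emph{The bound on its type does not depend on the chains $a$.}

\begin{prop}\label{prop:type}
Let $\cM$ have finite type, and let $X$ be a closed $k$-dimensional $\cM$-manifold of type $L$. Over any complex, every filling of $X$ is equivalent to one of type $L'(\cM,k,L)$.
\end{prop}
\begin{proof}
Replace the target by the image of the filling, and take $r:K\to Z$ from Proposition \ref{prop:host}. Since $r$ is a homotopy equivalence, the filling lifts to $K$ up to equivalence. Run the construction above and project back.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\cM$ have finite type, and let $F:W\to Z$ and $F':W'\to Z$ be equivalent fillings of $X$, both of type $B$. There are $B'$ and $C$, depending only on $\cM$, $k$ and $B$, such that $F_*c_j(W)-F'_*c_j(W')$ is homologous over $\Gamma_j(B')$ to a chain of mass at most $C|X|$.
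\end{lem}
\begin{proof}
The closed manifold $M=W\cup(X\times[0,1])\cup-W'$ has bounded type and is null-bordant over $Z$. By Proposition \ref{prop:type}, applied in dimension $k+1$, it has a filling of type $B'$. So the image of $c_j(M)$ is a boundary over $\Gamma_j(B')$. The chain $c_j(M)-c_j(W)+c_j(W')$ is supported on the collar and has bounded coefficients.
\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Proposition \ref{prop:type}. For the estimates, choose $Z$ and $b_j$ realizing $h(F)$. Simplices of dimension above $k+2$ play no role, so we may assume that $Z$ has none. Take $r:K\to Z$ from Proposition \ref{prop:host}. Call a quantity \emph{small} if it obeys the bound asserted in (a) or (b), whichever we are proving. Then $|K|$ is small.

Lift $F$ to $K$ up to equivalence, and run the construction of \S\ref{S:scheme}. It suffices to show that if $|K_p|$ is small, then $a$ can be chosen with small mass. For then $|K_{p-1}|$ is small, and after $k+2$ steps $U_{-2}$ projects to the required filling. Its type depends only on $\cM$, $k$ and $L$.

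Put $j=k-p$. By Proposition \ref{prop:type}, applied over $K_p^{(p+1)}$, we may assume that $W_p$ has bounded type. Let $c$ be the image in $K_p$ of $c_j(U_p\cup W_p)$. By Lemma \ref{lem:compare}, the projection of $c$ to $Z$ is homologous to a chain $b$ of mass at most $C(\|b_j\|+V)$. Here the coefficients lie in a fixed finitely generated subgroup $\Gamma\subset\Omega_j\otimes\QQ$, which we take to contain the image of $\Omega_j$.

We have $\partial b=f_*c_j(X)$, so Proposition \ref{prop:host} lifts $b$ to a chain $\tilde b$ of small mass with $\partial\tilde b=c_j(X)=\partial c$. The cycle $c-\tilde b$ projects to a boundary in $Z$. Since $K_p\to Z$ is a homotopy equivalence, $c$ is homologous to $\tilde b$.

A $(p+1)$-simplex of $W_p$ whose image is nondegenerate does not lie in $X_p$, so its link is unaffected by gluing on $U_p$. By Lemma \ref{lem:fiber}, $c$ therefore differs from the image of $o_{p+1}(W_p)$ by a chain of mass at most $C|U_p|$, which is small. Thus the image of $o_{p+1}(W_p)$ under $\Omega_j\to\Gamma$ is homologous to a chain of small mass. This homomorphism has finite kernel, and Lemma \ref{lem:divide} supplies $a$.
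\end{proof}

The other two theorems use Lemma \ref{lem:descent} directly. In both, we maintain the following condition on a closed $k$-dimensional $\cM$-manifold $X_p\to K_p^{(p)}$.
\begin{enumerate}
\item[$(*)$] The map $X_p\to K_p$ is bounded and $|K_p|$ is small. For every $i$, the image of $c_i(X_p)$ bounds a chain of small mass with coefficients in a fixed finitely generated subgroup of $\Omega_i\otimes\QQ$.
\end{enumerate}
The condition survives an application of Lemma \ref{lem:descent} with $\|a\|$ small, because we can correct the filling chains by $c_i(U)$.

Let $A\subset\Omega_{k-p}$ be generated by the finitely many manifolds which can occur as fibers of $X_p$. By $(*)$, Lemma \ref{lem:fiber} and \eqref{eq:split}, there is a fixed integer $N_p\ge1$ with
\begin{equation}\label{eq:torsion}
N_p\,o_p(X_p)=\partial b,\qquad b\in C_{p+1}(K_p;A),\quad\|b\|\text{ small}.
\end{equation}

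\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let ``small'' refer to the asserted bound. Apply Proposition \ref{prop:host} to the union of $f(X)$ and the supports of the $b_j$. This establishes $(*)$ for $p=k$. At stage $p$, replace $X_p$, and the bordism built so far, by $N_p$ copies. By \eqref{eq:torsion}, Lemma \ref{lem:descent} applies with $a=b$. After stage $0$ the outgoing boundary is empty, and we have filled $N=\prod_pN_p$ copies of $X$. Neither $N$ nor the type of the filling depends on the target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Now constants may depend on $Y$, and ``small'' means $O(V\log^kV)$. After adding a collar, we may assume that $X$ is a barycentric subdivision, colored by dimension.

We first establish $(*)$ for $p=k$. List the vertices of each simplex in order of color. The Alexander--Whitney map
\[[v_0,\dots,v_q]\mapsto\sum_if_*[v_0,\dots,v_i]\times[v_i,\dots,v_q]\]
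sends $c_j(X)$ to a sum $\sum_\eta\eta\times z_{j,\eta}$ over the simplices of $Y$. There are boundedly many chains $z_{j,\eta}$, and their coefficients are bounded.

Such a chain has dimension $k$ only if $j=0$ and $\eta$ is a vertex. It is then the part of the fundamental cycle whose vertices of color $0$ map to $\eta$. These simplices pair off, with opposite signs, across their faces omitting color $1$. So the coefficients sum to zero, and Proposition \ref{prop:cone} applies to the integer coordinates of the $z_{j,\eta}$. Let $H\supset X$ be the resulting contractible complex, with cone point $*$.

Put $K_k=Y\times H$, an enlargement of $Y\times*$. Order the vertices so that $f$ is monotone. The graph of $f$ is then a simplicial embedding $X\to K_k$. Its chain map is homotopic to the Alexander--Whitney map by a homotopy of bounded norm, since both are carried by $\sigma\mapsto f(\sigma)\times\sigma$. Following this homotopy by $\mathrm{id}\times\kappa$, we join the image of $c_j(X)$ to $f_*c_j(X)\times*$ by a chain of small mass.

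Since $f$ is null-bordant, $f_*c_j(X)$ is a rational boundary in the fixed finite complex $Y$. It therefore bounds a chain of mass $O(V)$ with bounded denominators. This proves $(*)$ for $X_k=X$.

Suppose that $X_p$ is null-bordant and satisfies $(*)$. By \eqref{eq:torsion}, the class $\xi$ of $o_p(X_p)$ is a torsion element of $H_p(K_p;A)=H_p(Y;A)$, so it takes finitely many values. For each value which occurs for some input, fix one such $X_p$, project it to $Y$, and call it $X^\xi$. Fix also a filling of $X^\xi$ over $Y$. Using this filling, we may replace $X_p$ by $X_p\sqcup-X^\xi$. Condition $(*)$ and equation \eqref{eq:torsion} persist with larger constants, and now $o_p(X_p)=\partial a_0$ for some chain $a_0$ with coefficients in $A$.

Changing $a_0$ by a cycle changes the class of the cycle $N_pa_0-b$ by an arbitrary element of $N_pH_{p+1}(Y;A)$. We may therefore assume that this class lies in a fixed finite set. Then $N_pa_0$ is homologous to a chain of small mass, and by Lemma \ref{lem:divide} so is $a_0$. Lemma \ref{lem:descent} now gives $X_{p-1}$, which is again null-bordant and satisfies $(*)$. After stage $0$ we have a small filling of bounded type over $K_k$, and we project it to $Y$.

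Finally, suppose $\cM$ has finite type. Before projecting, apply part (a) of the Main Theorem to this filling, with target $K_k$ and $\mu=1$. By \eqref{eq:lower} the result is still small, and its type depends only on $\cM$, $k$ and $L$.
\end{proof}

\begin{thebibliography}{CDMW18}

\bibitem[Ber22]{Ber} A.~Berdnikov, \emph{Parsimonious cones}, preprint, 2022.

\bibitem[BRS76]{BRS} S.~Buoncristiano, C.~P. Rourke and B.~J. Sanderson, \emph{A geometric approach to homology theory}, London Math. Soc. Lecture Note Ser. 18, Cambridge University Press, 1976.

\bibitem[CDMW18]{CDMW} G.~R. Chambers, D.~Dotterrer, F.~Manin and S.~Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018), 1165--1203.

\bibitem[CL24]{CL} J.~C. Cha and G.~Lim, \emph{Quantitative bordism over acyclic groups and Cheeger--Gromov $\rho$-invariants}, arXiv:2404.11885.

\bibitem[FF60]{FF} H.~Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

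\bibitem[Gai08]{Gai} A.~A. Gaifullin, \emph{The construction of combinatorial manifolds with prescribed sets of links of vertices}, Izv. Math. \textbf{72} (2008), 845--899.

\bibitem[Gro96]{GrPC} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol.~II, Birkh\"auser, 1996, 1--213.

\bibitem[Gro99]{GrQHT} M.~Gromov, \emph{Quantitative homotopy theory}, Prospects in mathematics, Amer. Math. Soc., 1999, 45--49.

\bibitem[HLL25]{HLL} M.-H. Hsieh, X.~Li and T.-C. Lin, \emph{Simplified quantum weight reduction with optimal bounds}, arXiv:2510.09601.

\bibitem[Lim26]{Lim} G.~Lim, \emph{Quantitative asphericalization and Gromov's linear bordism problem}, arXiv:2609.25116.

\bibitem[LR78]{LR} N.~Levitt and C.~Rourke, \emph{The existence of combinatorial formulae for characteristic classes}, Trans. Amer. Math. Soc. \textbf{239} (1978), 391--397.

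\bibitem[MW23]{MW} F.~Manin and S.~Weinberger, \emph{Quantitative PL bordism}, arXiv:2311.16389.

\bibitem[Tho54]{Thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}
\end{document}
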